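\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}

\begin{document}

\title[Two questions without quantum representations]{Two questions on mapping class groups, without quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of Funar's theorem that central extensions of mapping class groups by $\Z$ are residually finite. On a fibre bundle over a surface, a cohomology class that vanishes on the fibre has square zero modulo $n$ once the monodromy lies in a suitable finite index subgroup. We apply this to the modified diagonal in the fibre cube of a surface bundle. We also prove, by counting linearly independent matrices, that projective representations of degree at most $\sqrt{g+1}$ of the genus $g$ mapping class group have finite image.
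\end{abstract}

\maketitle

\section{Introduction and statements}

Let $\Sigma_g$ be the closed oriented surface of genus $g$. We write $M_g$ for its group of orientation preserving mapping classes, and $M_g^1$ for the corresponding group with one puncture.

Our main purpose is to reprove the following result of Funar (\cite{F}, Prop.~1.1), which settled Question 6.4 of \cite{Fa}.

\begin{proposition}\label{res}
Let $G$ be $M_g$, for any $g$, or $M_g^1$, for $g\geq 4$. Then every central extension of $G$ by $\Z$ is residually finite.
\end{proposition}

\begin{remark}
The analogous statement for $Sp(2g,\Z)$, $g\geq 2$, is false by a theorem of Deligne (\cite{De}). So the finite quotients we need cannot all come from the action on the homology of the surface.
\end{remark}

The proof in \cite{F} uses the quantum representations of $M_g$, their asymptotic faithfulness (\cite{A,FWW}) and the determination of the central extension on which they become linear. The refinement by Funar and Pitsch (\cite{FP}) also rests on quantum representations. Asymptotic faithfulness can be traded for the residual finiteness of $M_g$, but one must still construct a TQFT at infinitely many levels and compute its anomaly.

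The proof below uses no representation theory. It consists of a general lemma on fibre bundles and two computations of intersection numbers. Besides standard facts on surface bundles, it needs the classical residual finiteness of $G$ and the description of $H^2(G;\Q)$, which \cite{F} uses as well. All extensions of $M_g^1$ are covered by the same argument.

The two intersection formulas are not new, although we prove them in full. The first concerns the modified diagonal of Gross and Schoen (\cite{GS}) and is the topological form of Zhang's formula for its height (\cite{Zh}). The second is due to Morita (\cite{Mo1}). The closest earlier work is that of Morita (\cite{Mo1,Mo2}) and of Hain and Reed (\cite{HR}), who express the degree two classes of $G$ as products of twisted classes of degree one. Hain and Matsumoto (\cite{HM}) used the resulting Heisenberg extensions to study pro-$\ell$ completions. Stover and Toledo (\cite{ST}) obtained residual finiteness of central extensions of some lattices from cup products of untwisted degree one classes. What we add is the observation that the two formulas, reduced modulo $n$, give Proposition \ref{res} directly. We have not found this deduction in the literature.

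The second question in \cite{F} is independent of the first. It asks for the largest $N_g$ such that all homomorphisms $M_g\to PU(N_g)$ have finite image. The lower bound $[\sqrt{g+1}]\leq N_g$ and Corollary 1.1 there are both contained in the next statement.

\begin{proposition}\label{small}
If $g\geq 1$ and $n^2\leq g+1$, then every homomorphism from $M_g$ to $PGL(n,\C)$ or to $GL(n,\C)$ has finite cyclic image.
\end{proposition}

In \cite{F} finiteness is derived from Bridson's fixed point theorem for CAT(0) spaces (\cite{Br}) by an arithmetic argument. For linear representations Franks and Handel (\cite{FH}) have since proved much more, namely triviality when $g\geq 3$ and $n<2g$. We include Proposition \ref{small} only because its proof takes a few lines. The upper bound for $N_g$ in \cite{F} is the dimension of a quantum representation already known to have infinite image (\cite{F99}), and we do not reprove it.

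\section{Proof of Proposition \ref{res}}

Coefficients are integral unless stated otherwise. We denote integration along the fibres of a bundle $q$ by $q_!$. Recall that the second homology of a group $\Gamma$ is generated by maps $B\to B\Gamma$ from closed connected oriented surfaces $B$.

\begin{definition}
A class $c\in H^2(G;\Q)$ is \emph{virtually divisible} if for every $n\geq 1$ there is a finite index subgroup $\Gamma\subset G$ such that $c$ takes values in $n\Z$ on $H_2(\Gamma)$.
\end{definition}

These classes form a $\Q$-subspace of $H^2(G;\Q)$: for a sum, intersect the two subgroups, and for a multiple by $a/b$, replace $n$ by $n|b|$. The following reduction is standard.

\begin{lemma}\label{reduction}
Let $G$ be finitely generated and residually finite, and let $E$ be a central extension of $G$ by $\Z$. If the image $c\in H^2(G;\Q)$ of its class is virtually divisible, then $E$ is residually finite.
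\end{lemma}

\begin{proof}
Elements outside the central $\Z$ survive in finite quotients of $G$. Let $m\in\Z$ be nonzero. Take $n>|m|$ and $\Gamma$ as in the definition, and let $E_\Gamma\subset E$ be the preimage of $\Gamma$. In the exact sequence
\[ H_2(\Gamma)\longrightarrow \Z\longrightarrow H_1(E_\Gamma) \]
the first map is evaluation of $c$, up to sign. Its image lies in $n\Z$, so $m$ is nonzero in the finitely generated abelian group $H_1(E_\Gamma)$. Hence $m$ lies outside some finite index subgroup of $E_\Gamma$, and this subgroup has finite index in $E$.
\end{proof}

The next lemma is our source of finite index subgroups.

\begin{lemma}\label{square}
Let $q:Y\to BG$ be an oriented bundle whose fibre $F$ is a closed manifold of dimension $2k-2$. If $u\in H^k(Y)$ restricts to zero on $F$, then $q_!(u^2)$ is virtually divisible.
\end{lemma}

\begin{proof}
Fix $n$ and use the Serre spectral sequence with coefficients $\Z/n\Z$, with filtration $\mathcal F^{\bullet}$. The $G$-module $V=H^{k-1}(F;\Z/n\Z)$ is finite. The reduction $\bar u$ of $u$ vanishes on $F$, so it lies in $\mathcal F^1$ and defines an element of
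\[ \mathcal F^1/\mathcal F^2=E_\infty^{1,k-1}\subset E_2^{1,k-1}=H^1(G;V). \]
Represent this element by a crossed homomorphism $\varphi:G\to V$ and put $\Gamma=\varphi^{-1}(0)$. This is the stabilizer of $0$ for the action $x\cdot v=xv+\varphi(x)$ of $G$ on $V$, hence a subgroup of index at most $|V|$.

Let $B\to B\Gamma$ be a map from a closed oriented surface, and let $Y_B\to B$ be the induced bundle. Since $\varphi$ vanishes on $\Gamma$, naturality shows that the pull-back of $\bar u$ to $Y_B$ lies in $\mathcal F^2$. Its square lies in $\mathcal F^4$, which is zero because $\dim B=2$. Therefore
\[ \langle q_!(u^2),[B]\rangle=\int_{Y_B}u^2\equiv 0 \pmod n. \qedhere \]
\end{proof}

Now let $G$ be $M_g$ or $M_g^1$, with $g\geq 2$, and set $\chi=2-2g$. By \cite{EE}, the space $BG$ is the base of the universal oriented $\Sigma_g$-bundle $p:X\to BG$, which has a section $s$ when $G=M_g^1$. Let $e\in H^2(X)$ be the Euler class of the vertical tangent bundle, and put
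\[ \kappa=p_!(e^2),\qquad \psi=s^*e. \]

Let $q:Y\to BG$ be the fibre product of three copies of $X$. Denote by $e_i$ the pull-back of $e$ from the $i$-th factor, and by $\delta_{ij}\in H^2(Y)$ the Thom class of the locus $\{x_i=x_j\}$. The normal bundle of this locus is the vertical tangent bundle of either factor. Thus
\begin{equation}\label{restr}
\delta_{ij},\ e_i \text{ and } e_j \text{ have the same restriction to } \{x_i=x_j\}.
\end{equation}
The product of any two distinct classes $\delta_{ij}$ is the Thom class $A$ of the small diagonal $X\subset Y$. Put
\[ P=\delta_{12}e_3+\delta_{13}e_2+\delta_{23}e_1,\qquad Q=e_1e_2+e_1e_3+e_2e_3, \]
and define the \emph{modified diagonal} by
\[ u=\chi^2A-\chi P+Q\in H^4(Y). \]

\begin{lemma}\label{diagonal}
The class $u$ vanishes on the fibre $\Sigma_g\times\Sigma_g\times\Sigma_g$, and
\[ q_!(u^2)=\chi^3(\chi-3)\,\kappa \quad\text{in } H^2(G;\Q). \]
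\end{lemma}

\begin{proof}
Integration along the third factor sends $1$, $e_3$, $\delta_{13}$, $\delta_{23}$ to $0$, $\chi$, $1$, $1$ respectively. So it sends $u$ to
\[ \chi^2\delta_{12}-\chi(\chi\delta_{12}+e_2+e_1)+\chi(e_1+e_2)=0. \]
By symmetry the same holds for the other two factors. Hence, on the fibre, $u$ pairs trivially with every degree two class pulled back from a product of two factors. Such classes span the second cohomology of the fibre, by the K\"unneth formula. The cohomology of the fibre is torsion-free, so Poincar\'e duality gives the first claim.

For the second claim we pull back to a closed oriented surface $B$, keeping the same notation. Then $X$ and $Y$ are closed oriented manifolds of dimensions $4$ and $8$, and $\delta_{ij}$ and $A$ are Poincar\'e dual to the corresponding diagonals. Let $K=\int_Xe^2$ be the value of $\kappa$ on $B$. Integrals with no domain shown are over $Y$.

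By \eqref{restr}, all the $\delta_{ij}$ and $e_i$ restrict to $e$ on the small diagonal. Hence
\[ \int A^2=K,\qquad \int AP=\int AQ=3K. \]
The product of two distinct terms of $P$ has the form $Ae_ie_j$, with integral $K$. The product of a term of $P$ with itself, or with any term of $Q$, reduces by \eqref{restr} to
\[ \int_{X\times_BX}e_1^2e_2=\chi K. \]
Finally $\int e_1^2e_2e_3=\chi^2K$ and $\int e_1^2e_2^2=0$, by integrating along the factors. Counting terms, we find
\[ \int P^2=(3\chi+6)K,\qquad \int PQ=9\chi K,\qquad \int Q^2=6\chi^2K. \]
Therefore
\begin{align*}
\int u^2&=\int\left(\chi^4A^2+\chi^2P^2+Q^2-2\chi^3AP+2\chi^2AQ-2\chi PQ\right)\\
&=\left(\chi^4+(3\chi^3+6\chi^2)+6\chi^2-6\chi^3+6\chi^2-18\chi^2\right)K\\
&=\chi^3(\chi-3)K. \qedhere
\end{align*}
\end{proof}

{\em End of the proof of Proposition \ref{res}.}
We use two classical facts.
\begin{enumerate}
\item The groups $M_g$ and $M_g^1$ are finitely generated (see \cite{FM}) and residually finite (\cite{Ba,Gr}).
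\item The space $H^2(M_g;\Q)$ is zero for $g\leq 2$ and is spanned by $\kappa$ for $g\geq 3$. The space $H^2(M_g^1;\Q)$ is spanned by $\kappa$ and $\psi$ for $g\geq 4$. For the dimensions see \cite{Ha,KS}, or Section 6 of the survey \cite{Ko}, which includes $g=2,3$. For the generators see \cite{Me} and (\cite{FM}, Section 5.6), noting that $\kappa$ is three times the signature class.
\end{enumerate}
By Lemma \ref{reduction} it is enough to show that $\kappa$ and $\psi$ are virtually divisible when $g\geq 3$.

For $\kappa$ this follows from Lemmas \ref{square} and \ref{diagonal}, because $\chi^3(\chi-3)\neq 0$.

For $\psi$, let $G=M_g^1$ and let $\sigma\in H^2(X)$ be the Thom class of the section $s$. The class $e-\chi\sigma$ vanishes on the fibre. Since $s^*\sigma=s^*e=\psi$, we have
\[ p_!\left((e-\chi\sigma)^2\right)=\kappa-2\chi\psi+\chi^2\psi=\kappa+4g(g-1)\psi. \]
This class is virtually divisible by Lemma \ref{square}. As $\kappa$ is virtually divisible, so is $\psi$. \qed

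\begin{remark}
The proof is effective. The third Betti number of $\Sigma_g\times\Sigma_g\times\Sigma_g$ is $8g^3+12g$. So for $g\geq 2$ and every $n$, the group $M_g$ has a subgroup $\Gamma$ of index at most $n^{8g^3+12g}$ such that $\chi^3(\chi-3)\kappa$ takes values in $n\Z$ on $H_2(\Gamma)$.
\end{remark}

\section{Proof of Proposition \ref{small}}

We combine the usual argument with the braid relation (compare \cite{FH}) with a count of non-commuting matrices in the spirit of \cite{Ab}. The group $H_1(M_g)$ is finite cyclic (see \cite{Ko}), and a subgroup of $GL(n,\C)$ that is cyclic modulo scalars is abelian. So it suffices to show that every homomorphism $\rho:M_g\to PGL(n,\C)$ has cyclic image.

If two simple closed curves $\alpha,\beta$ meet transversely in one point, their Dehn twists satisfy
\[ t_\beta=(t_\alpha t_\beta)\,t_\alpha\,(t_\alpha t_\beta)^{-1}, \]
and all such pairs of curves are equivalent under $M_g$. Suppose that $\rho(t_\alpha)$ and $\rho(t_\beta)$ commute for one such pair. Then they are equal for every such pair. All the Lickorish generators of $M_g$ (see \cite{FM}) then have the same image, and we are done.

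Otherwise, choose such a pair $(\alpha_i,\beta_i)$ in each of $g$ disjoint handles. Let $a_i,w_i\in GL(n,\C)$ lift $\rho(t_{\alpha_i})$ and $\rho(t_{\alpha_i}t_{\beta_i})$, and put $x_i=w_ia_iw_i^{-1}a_i^{-1}$. Since $x_ia_i$ lifts $\rho(t_{\beta_i})$, the matrix $x_i$ does not commute with $a_i$. For $j\neq i$, the matrices $a_j,w_j$ commute with $a_i,w_i$ up to scalars. They therefore commute with the commutator $x_i$, and hence so does $x_j$.

Consider a linear relation
\[ \lambda I+\mu a_1+\nu_1x_1+\cdots+\nu_gx_g=0. \]
Taking the Lie bracket with $x_1$ gives $\mu=0$. Taking the bracket with $a_j$ then gives $\nu_j=0$ for each $j$, and so $\lambda=0$. We have found $g+2$ linearly independent $n\times n$ matrices, which contradicts $n^2\leq g+1$. \qed

\end{document}
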